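\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title[Immersions of complex projective space]
{Short proofs of two immersion theorems for complex projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Immersions, complex projective space, stable cohomotopy, Euler class}
\subjclass[2020]{57R42, 55Q55}

\begin{abstract}
Let $\alpha(n)$ be the sum of the binary digits of $n$. Davis showed that $CP^n$ immerses in $\R^{4n-14}$ when $\alpha(n)=7$ and $n-3$ is divisible by $8$ but not by $64$, and in $\R^{4n-4}$ when $\alpha(n)=3$ and $n$ is even. We deduce both theorems from the Thom isomorphism in $K$-theory and the first twelve stable stems. The proofs use no modified Postnikov towers, no $bo$-primary lifting theorems, and no tables of homotopy groups of Stiefel manifolds.
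\end{abstract}
\maketitle

\section{Main theorems}\label{intro}

This note gives short proofs of two theorems of Davis \cite{Da}. Write $\alpha(n)$ for the sum of the binary digits of $n$.

\begin{thm}\label{main}
Suppose that $\alpha(n)=7$ and that $n-3$ is divisible by $8$ but not by $64$. Then there is an immersion $CP^n\to\R^{4n-14}$.
\end{thm}

\begin{thm}\label{second}
For every even $n$ with $\alpha(n)=3$ there is an immersion $CP^n\to\R^{4n-4}$.
\end{thm}

Theorem \ref{main} is proved in Section \ref{mainsec}. The obstruction is pulled back from one stable cohomotopy class, and we show that the whole group containing this class injects into $KO$-theory. A binomial expansion then confines the class to three cells, where it can be handled directly. Section \ref{secondsec} proves Theorem \ref{second} in the same way.

Both immersions are optimal by \cite{SS}, and the exclusion of $n\equiv3$ mod $64$ is necessary by \cite{SiS}; see the tables in \cite{Da}. The use of stable cohomotopy and $KO$-theory Euler classes in this problem is due to Crabb \cite{Cr1,Cr2}. Davis combined Crabb's results with the obstruction theory of \cite{DM1,DM2}. Section \ref{discussion} says what we have borrowed from these papers and what is new. None of their theorems is used.

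We now list the classical results that we do use. Let $\pi^*(-)$ denote stable cohomotopy, $\pi_d$ the $d$th stable stem, and $L$ the Hopf line bundle over a real projective space. The Euler class $\gamma(V)\in\pi^0(X^{-V})$ of a vector bundle $V$ over $X$ is the composite $X^{-V}\to X_+\to S^0$, where the first map comes from the zero section.

\begin{thm}[\cite{CJ,HH,Hi}]\label{criterion}
Let $E$ be a vector bundle of real rank $m+s$ representing the stable normal bundle of $CP^n$, with $m>n$ and $s\ge1$. If $\gamma(E\otimes L)=0$ over $CP^n\times RP^{s-1}$, then $CP^n$ immerses in $\R^{2n+m}$.
\end{thm}

\noindent
Indeed, in this range $E\otimes L$ then has a nowhere-zero section \cite[II, \S4]{CJ}. Such a section is a family of odd maps $S^{s-1}\to S(E_x)$. The inclusion of the Stiefel manifold in the space of odd maps $S^{s-1}\to S^{m+s-1}$ is $(2m-1)$-connected \cite{HH}. So $E$ has $s$ independent sections, and Hirsch's theorem \cite{Hi} applies.

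\begin{thm}[\cite{To,A2}]\label{stems}
Localized at $2$, the first twelve stems are as follows.
\[
\begin{array}{c|cccccc}
d&1&2&3&4&5&6\\ \hline
\pi_d&\Z/2&\Z/2&\Z/8&0&0&\Z/2\\
\text{generators}&\eta&\eta^2&\nu&&&\nu^2
\end{array}
\]
\[
\begin{array}{c|cccccc}
d&7&8&9&10&11&12\\ \hline
\pi_d&\Z/16&(\Z/2)^2&(\Z/2)^3&\Z/2&\Z/8&0\\
\text{generators}&\sigma&\eta\sigma,\ \epsilon&\eta^2\sigma,\ \eta\epsilon,\ \mu&\eta\mu&\zeta&
\end{array}
\]
One has $\eta^3=4\nu$ and $\langle\nu^2,2,\eta\rangle=\{\epsilon,\epsilon+\eta\sigma\}$. The unit $h:S^0\to KO$ is nonzero on $\eta,\eta^2,\mu,\eta\mu$. The real $e$-invariant is injective on $\pi_3$, $\pi_7$ and $\pi_{11}$. The complex $e$-invariant on $\pi_3$ has kernel $\{0,\eta^3\}$.
\end{thm}

We also use the Thom isomorphisms of \cite{ABS} and the order of $1-L$ \cite[\S7]{A1}. This order is $2^{\lfloor j/2\rfloor}$ in $K(RP^j)$, and it is $2^{j/2}$ in $KO(RP^j)$ when $8\mid j$.

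\section{Proof of Theorem \ref{main}}\label{mainsec}

Write $n=8p+3$, so that $\alpha(p)=5$ and $8\nmid p$. Put
\[
k=4p+1,\qquad m=2n-14=4k-12=16p-8 .
\]
Let $H$ be the quaternionic Hopf bundle over $HP^k$. Choose a quaternionic bundle $E$ of real rank $m+s$ with $E\oplus(k+1)H$ trivial, where $8\mid s$ and $s\ge16$. Under the projection $\rho:CP^n\to HP^k$, the bundle $H$ pulls back, as a real bundle, to two copies of the complex Hopf bundle. Hence $\rho^*E$ represents the stable normal bundle of $CP^n$.

For $r\le s$ let
\[
M_r=(HP^k\times RP^r)^{-E\otimes L}.
\]
The cell $e^{4i}\times e^j$ gives a cell of $M_r$ of dimension $12-4(k-i)-(s-j)$. Let $\gamma\in\pi^0(M_s)$ be the Euler class of $E\otimes L$. By Theorem \ref{criterion}, it suffices to show that $\gamma$ vanishes after restriction to $M_{s-1}$ and pullback by $\rho$.

The homology of $M_s/M_0$ is finite and $2$-primary, and $M_0$ has negative dimension. So $\pi^0(M_s)$ is a $2$-group, and we localize everything at $2$.

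Let $F$ be the fibre of $h:S^0\to KO$. For $d<-1$ we have $\pi_dF=\pi_{d+1}KO$, and for $-1\le d\le2$ we have $\pi_dF=0$. For $d=3,7,11$, the torsion of $\pi_dF$ is the kernel of the real $e$-invariant. Thus Theorem \ref{stems} gives, for all $d\le12$,
\begin{equation}\label{F}
\pi_dF=\begin{cases}
\eta\,\pi_{d-1}F,\text{ plus a summand $\Z/2\{\epsilon\}$ if $d=8$}&d\equiv0\ (4),\\
\eta\,\pi_{d-1}F&d\equiv1\ (4),\\
0,\text{ except that $\pi_6F=\nu\,\pi_3F=\Z/2\{\nu^2\}$}&d\equiv2\ (4),\\
\text{a torsion-free group}&d\equiv3\ (4).
\end{cases}
\end{equation}

Put $T=H-2\in K(HP^k)$. Complexification identifies $KO(HP^k)$ with the span of the classes $T^{2i}$ and $2T^{2i+1}$. For a suitable generator $z$ of $H^4(HP^k)$ we have $\ch T=2\cosh\sqrt z-2$.

Next we describe the top of $M_s$. Let
\[
W=\Sigma^s(HP^k)^{-E}=\Sigma^{-32p}HP^{8p+3}_{4p+2},
\]
where $HP^j_i=HP^j/HP^{i-1}$, and let $c:W\to S^{12}$ be the collapse onto the top cell. The quotient $M_{s-1}/M_{s-3}$ is the Thom spectrum of $(\R^{s-2}-E)\otimes L$ over $HP^k\times RP^1$. Both $\R^{s-2}$ and $E$ are complex, and $L\otimes\C$ is trivial over $RP^1$. Therefore
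\begin{equation}\label{split}
M_{s-1}/M_{s-3}\simeq\Sigma^{-2}W\vee\Sigma^{-1}W,
\end{equation}
compatibly with pullback along maps into $HP^k$.

Let $B$ be the quotient of $M_s$ formed by the three cells with $i=k$ and $j\ge s-2$. By \eqref{split},
\[
B=(S^{10}\vee S^{11})\cup_{(\beta,2)}e^{12}
\]
for some $\beta\in\pi_1$, and the map from \eqref{split} to $S^{10}\vee S^{11}$ is $c\vee c$. A pair $(a,b)\in\pi_{10}\oplus\pi_{11}$ extends to a map $B\to S^0$ exactly when
\begin{equation}\label{ab}
a\beta+2b=0 .
\end{equation}
Since $a\beta\in\{0,4\zeta\}$, this equation has four solutions, and in each of them $b$ is a multiple of $2\zeta$.

\begin{prop}\label{three}
The class $\gamma$ factors through the collapse $M_s\to B$.
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Let
\[
W'=\Sigma^s(CP^n)^{-\rho^*E}=\Sigma^{-32p}CP^{16p+7}_{8p+4},
\]
and let $c':W'\to W\to S^{12}$ be induced by $\rho$ and $c$. By Proposition \ref{three} and \eqref{split}, the Euler class over $CP^n\times RP^{s-1}$ is a pullback of
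\[
(ac',bc')\in\pi^2(W')\oplus\pi^1(W')
\]
for a solution $(a,b)$ of \eqref{ab}. It is therefore enough to prove that $\eta\mu c'=0$ and $2\zeta c=0$.

\smallskip
\emph{The class $\eta\mu c'$.} The map $c'$ has degree $\pm1$ on the $12$-cell. Together with the collapse $t:W'\to S^{14}$, it identifies the quotient of $W'$ by its $10$-skeleton with $S^{12}\vee S^{14}$. The $12$-cell is attached to the $10$-cell by $\eta$, because $16p+5$ is odd. So the connecting map $S^{12}\vee S^{14}\to S^{11}$ is $(\eta,\theta)$ for some $\theta\in\pi_3$, and $\eta c'+\theta t=0$. As $\mu\theta\in\pi_{12}=0$, we get $\eta\mu c'=0$.

\smallskip
\emph{The class $2\zeta c$.} We may replace $W$ by its quotient $W_0=\Sigma^{-32p}HP_{8p}^{8p+3}$, which has cells in dimensions $0,4,8,12$. Consider the exact sequence
\[
\pi^0(W_0)\xrightarrow{h}KO^0(W_0)\xrightarrow{\partial}F^1(W_0)\to\pi^1(W_0).
\]
The group $F^1(W_0)$ is torsion-free. Indeed, its Atiyah--Hirzebruch terms $\pi_{4i-1}F$, $0\le i\le3$, are torsion-free, and so cannot be hit from the finite groups $\pi_{4i}F$.

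Inverting the formula for $\ch T$ gives $z=\ch(T\lambda)$, where, modulo $T^4$,
\begin{align*}
\lambda&=1-\tfrac1{12}T+\tfrac1{90}T^2-\tfrac1{560}T^3,\\
w:=\lambda^8-1&=-\tfrac23T+\tfrac{17}{60}T^2-\tfrac{149}{1512}T^3 .
\end{align*}
Both $w^2=\frac49T^2-\frac{17}{45}T^3$ and $w^3=-\frac8{27}T^3$ are $2$-integral, and
\[
\tfrac4p\lambda^{8p}=\tfrac4p+4w+2(p-1)w^2+\tfrac23(p-1)(p-2)w^3 .
\]
Since $8\nmid p$, the number $4/p$ is $2$-integral. It follows that
\[
\tfrac4p(T\lambda)^{8p}=f+\tfrac u4\,g,
\]
where $f\in KO^0(W_0)$, $u=-149/189$ is a unit, and $g=2T^{8p+3}$ is the pullback by $c$ of a generator of $KO^0(S^{12})$.

The Chern character of the left side lies in $H^0(W_0;\Q)=\pi^0(W_0)\otimes\Q$. So a nonzero multiple of $4f+ug$ is in the image of $h$, and hence $\partial(4f+ug)=0$. The group $\pi_{11}F$ is torsion-free and contains $\pi_{12}KO$ with index $8$. Thus $\partial g=8\bar\zeta c$ for a generator $\bar\zeta$ of $\pi_{11}F$. Dividing by $4$ gives $2u\bar\zeta c=-\partial f$, which maps to zero in $\pi^1(W_0)$. Since $\bar\zeta$ maps to a generator of $\pi_{11}$, this proves $2\zeta c=0$.
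\end{proof}

The following lemma reduces Proposition \ref{three} to a calculation in $KO$-theory.

\begin{lem}\label{inj}
The map $h:\pi^0(M_s)\to KO^0(M_s)$ is injective.
\end{lem}

\begin{proof}
Put $M=M_s/M_1$. The map $\pi^0(M)\to\pi^0(M_s)$ is onto, since $M_1$ has negative dimension. Under the Thom isomorphism, $KO^{-1}(M_s)\to KO^{-1}(M_1)$ is the restriction to
\[
KO^{-1}(HP^k\times S^1)=KO^{-1}(HP^k)\oplus KO^{-2}(HP^k).
\]
This is onto, because $L-1$ restricts to $\eta$ on $S^1$ and $KO^{-2}(HP^k)=\eta\,KO^{-1}(HP^k)$. So $KO^0(M)\to KO^0(M_s)$ is injective, and it suffices to show that $F^0(M)=0$.

The mod $2$ cohomology of $M$ has basis $Uz^ix^j$, for $0\le i\le k$ and $2\le j\le s$. Here $U$ is the Thom class, $x=w_1(L)$, and the degree of $Uz^ix^j$ is congruent to $j$ mod $4$. The total Stiefel--Whitney class of $-E\otimes L$ is
\[
(1+x^4+z)^{4p+2}(1+x)^{-32p-s},
\]
so $\Sq^lU=0$ for $0<l<8$.

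We show that every term $H^d(M;\pi_dF)$ in the Atiyah--Hirzebruch spectral sequence for $F^0(M)$ is zero or is killed. As $M$ has dimension $12$, the coefficients are given by \eqref{F}, and there are four kinds.

\smallskip
\emph{Torsion-free coefficients.} These occur for odd $d$, and $M$ has no odd-dimensional cohomology with torsion-free coefficients.

\smallskip
\emph{Multiples of $\eta$.} The differential $d_2$ is reduction mod $2$, followed by $\Sq^2$ and multiplication by $\eta$. If $j\equiv0,1$ mod $4$, then $j\ge4$ and
\[
Uz^ix^j=\Sq^2(Uz^ix^{j-2}).
\]
The class $Uz^ix^{j-2}$ is integral when $j$ is even. So $d_2$ kills all the multiples of $\eta$.

\smallskip
\emph{The coefficient $\nu^2$, for $d=6$.} Since $\pi_4F=\pi_5F=0$ and $\pi_6F=\nu\,\pi_3F$, the differential $d_4$ from $H^2(M;\pi_3F)$ to $H^6(M;\pi_6F)$ is $\Sq^4$. Both basis elements of the target are hit by integral classes:
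\[
\Sq^4(Uz^kx^{s-10})=Uz^kx^{s-6},\qquad
\Sq^4(Uz^{k-2}x^{s-2})=Uz^{k-1}x^{s-2}.
\]
Here we use that $8\mid s$ and that $k$ is odd.

\smallskip
\emph{The coefficient $\epsilon$, for $d=8$.} The $8$-skeleton of $M$ modulo its $4$-skeleton is a wedge of two complexes, one for $i=k$ and one for $i=k-1$. Each is a suspension of some $RP_{4l+1}^{4l+4}$. Its $7$-cell is attached trivially, since $\Sq^2x^{4l+1}=0$, and collapsing that cell leaves $S^5\cup_2e^6\cup_\eta e^8$. So $d_3$ sends $\nu^2$ on the $5$-cell to $\langle\nu^2,2,\eta\rangle$ on the $8$-cell. This is $\epsilon$ modulo $\eta\sigma$, which has already been killed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
The map $h:\pi^0(B)\to KO^0(B)$ is injective, because $\pi_{10}F=\pi_{12}F=0$ and $H^{11}(B;\pi_{11}F)=0$. Its source has at least four elements, by \eqref{ab}. Its target has at most four, the only Atiyah--Hirzebruch terms being $H^{10}(B;\Z/2)$ and $H^{12}(B;\Z)$. So it is bijective. By Lemma \ref{inj}, we need only show that $h(\gamma)$ comes from $KO^0(B)$.

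Since $E$ is quaternionic and its real rank is divisible by $8$, it has real half-spinor bundles $\Delta^\pm$, with complexifications $\Lambda^{\rm even}E$ and $\Lambda^{\rm odd}E$. Those of $E\otimes L$ are $\Delta^+$ and $\Delta^-\otimes L$. As $E$ has a nowhere-zero section, $\Delta^+\cong\Delta^-$. The Thom isomorphism therefore takes $h(\gamma)$ to
\[
\Delta^+\cdot(1-L)\in KO(HP^k\times RP^s).
\]
The total exterior power is multiplicative and $\Lambda H=4+T$. Hence
\begin{equation}\label{Delta}
\begin{split}
\Delta^+=\tfrac12\Lambda E&=2^{(m+s)/2-1}(1+T/4)^{-k-1}\\
&=2^{s/2}\sum_{i=0}^k(-1)^i\binom{k+i}i2^{2(k-i)-7}\,T^i .
\end{split}
\end{equation}
The exponent of $2$ in $\binom{2k}k$ is $\alpha(k)=6$. As $i$ decreases from $k$ to $k-3$, the binomial coefficient is multiplied in turn by $\frac12$, $\frac{4p}{8p+1}$ and $\frac{4p-1}{8p}$. So the exponent of $2$ in the coefficient of $T^i$ in the sum is as follows.
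\[
\begin{array}{c|ccccc}
i&k&k-1&k-2&k-3&\le k-4\\ \hline
\text{exponent}&-1&0&\ge4&3&\ge1
\end{array}
\]
Since $k-1$ is even, all terms of the sum with $i<k$ lie in $KO(HP^k)$. They contribute nothing to $h(\gamma)$, because $2^{s/2}(1-L)=0$.

The realification of $T^k$ is $2T^k$. So $h(\gamma)$ corresponds to an odd multiple of the realification of the complex class
\[
T^k\cdot2^{s/2-2}(1-L).
\]
The first factor vanishes in $K(HP^{k-1})$, and the second vanishes in $K(RP^{s-3})$. The product therefore comes from the pair $(HP^k,HP^{k-1})\times(RP^s,RP^{s-3})$, whose Thom spectrum is $B$.
\end{proof}

\section{Proof of Theorem \ref{second}}\label{secondsec}

Now let $H$ be the complex Hopf bundle over $CP^n$, and put $y=c_1(H)$ and $m=2n-4$. Note that $n\ge14$. Choose a complex bundle $E$ of real rank $m+s$ with $E\oplus(n+1)H$ trivial, where $8\mid s$ and $s\ge16$. Define $M_r=(CP^n\times RP^r)^{-E\otimes L}$ and $\gamma\in\pi^0(M_s)$ as before, and again localize at $2$. This time $M_s$ has dimension $4$. We must show that $\gamma$ vanishes on $M_{s-1}$.

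As in \eqref{Delta}, the image of $\gamma$ in complex $K$-theory corresponds to
\[
\tfrac12\Lambda E\cdot(1-L)=2^{s/2}(1-L)\sum_{i=0}^n(-1)^i\binom{n+i}i2^{n-i-3}(H-1)^i .
\]
For $i=n,n-1,n-2$, the exponent of $2$ in $\binom{n+i}i$ is $3,2,2$. So the sum is integral and the image is zero. Hence $\gamma$ lifts to $G^0(M_s)$, where $G$ is the fibre of the unit $S^0\to K$.

By Theorem \ref{stems}, $\pi_2G=\eta\,\pi_1G=\Z/2$, and $\pi_3G=\Z_{(2)}\oplus\Z/2$ with torsion subgroup $\eta\,\pi_2G$. For $d\le1$, the group $\pi_dG$ is zero if $d$ is even and torsion-free if $d$ is odd, so $H^d(M_s;\pi_dG)=0$. The group $H^2(M_s;\pi_2G)$ has basis $Uy^{n-1}x^s$ and $Uy^nx^{s-2}$. Since $\Sq^2U=Uy$ and $n$ is even,
\[
\Sq^2(Uy^{n-1}x^{s-2})=Uy^{n-1}x^s,\qquad
\Sq^2(Uy^nx^{s-2})=Uy^nx^s .
\]
So $d_2$ hits the first basis element, and it sends the second to a nonzero element of $H^4(M_s;\pi_3G)=\pi_3G/2$.

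It follows that $\gamma$ vanishes on the $2$-skeleton, and so factors through the quotient $S^3\cup_2e^4$. Its restriction to $M_{s-1}$ is therefore the composite
\[
M_{s-1}\to M_{s-1}/M_{s-2}=\Sigma^{-1}W\xrightarrow{\ c\ }S^3\xrightarrow{\ b\ }S^0 ,
\]
where $b\in\{0,4\nu\}$, $W=\Sigma^{2-4n}CP_{n+1}^{2n+1}$, and $c$ is the collapse onto the top cell.

The top three cells of $W$ have dimensions $0,2,4$. Since $\Sq^2y^{2n}=0$, the quotient of $W$ by its $0$-skeleton is $S^2\vee S^4$. Let $t:W\to S^2$ and $c$ be the two projections. Since $\Sq^2y^{2n-1}=y^{2n}$ and $\Sq^4y^{2n-1}=y^{2n+1}$, the connecting map $S^2\vee S^4\to S^1$ is $(\eta,v\nu)$ with $v$ odd. Thus $\eta t+v\nu c=0$, so $2\nu c=0$ and $bc=0$. Theorem \ref{criterion} now gives the immersion. \qed

\section{Discussion of the earlier proofs}\label{discussion}

Davis proves Theorem \ref{main} in stages. He lifts the bundle over $HP^k$ through five levels of a modified Postnikov tower, by comparing four towers with the help of \cite[1.8]{DM1} and the tables in \cite{Ma}. A relation among $k$-invariants then gives a lifting over $CP^{n-2}$. The extension over the next cell uses Crabb's calculation of the $KO$-obstruction \cite[Prop.~3.2]{Cr2}, together with his theorem that this is the whole obstruction there \cite[Prop.~4.6]{Cr1}. The tables are used again for the top cell. Davis's proof of Theorem \ref{second} uses \cite[1.7b]{DM2} and a computed list of relations in another tower.

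Several of our ideas come from that work. The passage to $HP^k$ and the series $\lambda$ appear in \cite{Cr2} and \cite{Da}. The expansion of $\lambda^8$, which explains the condition $8\nmid p$, is Davis's, with $T$ rescaled by $4$. The binomial coefficients of \eqref{Delta} are the ones that control the liftings in \cite{DM1,Da}. Working first over $RP^s$ rather than $RP^{s-1}$ corresponds to Davis's use of towers for smaller geometric dimension, and the last paragraph of Section \ref{secondsec} plays the role of his indeterminacy argument.

The new steps are Lemma \ref{inj} and Proposition \ref{three}. The earlier proof compares homotopy with $K$-theory one cell of the base at a time, and must steer around classes that $K$-theory does not detect. Over all of $HP^k$ at once, these classes are boundaries. One calculation in $KO$-theory therefore determines $\gamma$, and only the two classes $\eta\mu$ and $2\zeta$ remain to be removed.

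\end{document}
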